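# The window process of mean-field frozen percolation in the whole self-organized critical regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider frozen percolation on $K_n$ with lightning rate $\lambda_n$. Ráth, Szőke and Yeo found the scaling limits of its window process for $(\ln n)^{4/3}n^{-1/3}\ll\lambda_n\ll1$. We treat the whole self-organized critical range $1/n\ll\lambda_n\ll1$. The limit is an Ornstein–Uhlenbeck process for $\lambda_n\gg n^{-1/3}$, an explicit stationary jump process for $\lambda_n\sim\ell n^{-1/3}$, and a sawtooth process for $\lambda_n\ll n^{-1/3}$. All three have the same Gaussian marginal, so one central limit theorem holds in the whole range. We also obtain the limit law of the size of a frozen component, and an explicit stationary law for the multiplicative coalescent with linear deletion.

## 1. Introduction

### 1.1 The model

Start with $n$ isolated vertices. Edges appear between pairs of alive vertices at rate $1/n$. Each alive vertex is struck by lightning at rate $\lambda_n$, and its whole component is then deleted, or *frozen*. Throughout we assume
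$$1/n\ll\lambda_n\ll1. \tag{1}$$

Let $A_n(t)$ be the number of alive vertices. The *window process* is $W_n(t)=tA_n(t)/n$. The *window curve* is $w_n(t)=tq_n(t)$, where
$$\dot q_n=-\frac{\lambda_nq_n}{1-tq_n},\qquad q_n(0)=1 .$$
Put
$$\sigma_n=(n\lambda_n)^{-1/2},\qquad \epsilon_n=\max(\lambda_n,\sigma_n),\qquad Z_n(t)=\frac{W_n(t)-w_n(t)}{\sigma_n}.$$

Let $t_n^c$ be the first time at which $w_n=1-4\lambda_n$. Call $(t_n)$ *admissible* if $t_n\to t\in[1,\infty)$ and $(t_n-t_n^c)/\epsilon_n\to\infty$. Since $t^c_n\to1$ (Lemma 5), every fixed $t>1$ is admissible. For $\lambda_n\gg n^{-1/3}$, admissibility is exactly the condition on $(t_n)$ used in [RSY].

### 1.2 Previous results

Ráth [R09] proved that $W_n(t)\to t\wedge1$ in probability under (1). For $\lambda_n=n^{-\alpha}$ he conjectured that the component size of a typical frozen vertex has a non-defective limit law on the scale $n^{2\alpha}$ if $\alpha\le1/3$, and on the scale $n^{(1+\alpha)/2}$ if $\alpha\ge1/3$. This is the last assertion of [R09, Conjecture 1.1]. He proved analogues for the limiting equations [R09, Theorems 1.8 and 1.9].

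The best fluctuation results are due to Ráth, Szőke and Yeo [RSY]. For $(\ln n)^{4/3}n^{-1/3}\ll\lambda_n\ll1$ they prove an Ornstein–Uhlenbeck limit and, on a finer scale, a tempered stable limit. They conjecture that:

- the logarithmic factor can be removed;
- for $\lambda_n=\ell n^{-1/3}$ the limit is a stationary process with linear growth and dense downward jumps;
- for $\lambda_n\ll n^{-1/3}$, giants of size of order $\sqrt{n/\lambda_n}$ are repeatedly born and destroyed.

Martin and Ráth [MR, R19] treated $\lambda_n=\ell n^{-1/3}$ for a process started from a critical Erdős–Rényi graph and run for time $O(n^{-1/3})$. The component sizes then converge to the multiplicative coalescent with linear deletion. They announced a stationary limit as the subject of a future paper. To my knowledge that work has not appeared, and [RSY] treats the stationary limit as open.

### 1.3 New results

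**Theorem 1.** Assume only (1). For every admissible $(t_n)$,
$$\sqrt{n\lambda_n}\,\big(W_n(t_n)-w_n(t_n)\big)\Rightarrow N(0,\tfrac12).$$
At finitely many distinct fixed times $t>1$, the variables $Z_n(t)$ are asymptotically independent.

Given measures $\nu_x$ on $(0,\infty)$, $x\in\mathbb R$, consider the Markov process that increases at unit speed and jumps from $x$ to $x-y$ at rate $\nu_x(dy)$. We need three such processes, constructed in Section 4.

- $X^{\rm sub}$ has $\nu_x(dy)=(2\pi)^{-1/2}y^{-3/2}e^{-y/2}dy$. It is a tempered stable Lévy process.
- For $\gamma>0$, $X^\gamma$ has $\nu_x(dy)=\gamma\rho_x(y)\,dy$, where
$$\rho_x(y)=\frac{\Psi(y^{3/2})}{\sqrt{2\pi}\,y^{3/2}}\exp\Big(-\frac{y^3}6+\frac{xy^2}2-\frac{x^2y}2\Big).$$
Here $\Psi$ is the moment generating function of the area under a standard Brownian excursion.
- $X^{\rm flip}$ jumps from $x$ to $-x$ at rate $2x_+$. It is position times velocity for a Gaussian zig-zag process, cf. [BR].

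**Theorem 2.** The unique invariant law of $X^\gamma$ is $N(-\gamma,\frac1{2\gamma})$, and that of $X^{\rm flip}$ is $N(0,\frac12)$.

Assume (1) and $n^{1/3}\lambda_n\to\ell\in[0,\infty]$. Let $(t_n)$ be admissible with limit $t$. The following limits hold in the Skorokhod topology on every compact interval of $s$.

**(a)** If $\ell=\infty$, then $Z_n(t_n+\lambda_ns)$ converges to the stationary solution of $dZ=-t^{-2}Z\,ds+t^{-1}dB$. Moreover, for $s\ge0$ and with $X^{\rm sub}_0=0$,
$$U_n(s):=n\lambda_n^2\Big(W_n\big(t_n+\tfrac s{n\lambda_n^2}\big)-W_n(t_n)\Big)\Rightarrow t^{-1}X^{\rm sub}_s .$$

**(b)** If $0<\ell<\infty$, put $\gamma=\ell t^{2/3}$. Then, with $X^\gamma$ stationary,
$$Z_n(t_n+t^{4/3}n^{-1/3}s)\Rightarrow\sqrt\gamma\,(X^\gamma_s+\gamma).$$

**(c)** If $\ell=0$, then, with $X^{\rm flip}$ stationary,
$$Z_n(t_n+t\sigma_ns)\Rightarrow X^{\rm flip}_s .$$

This settles the three conjectures listed above. Part (a) gives both main theorems of [RSY] without the logarithm, and parts (b) and (c) show that $n^{-1/3}$ is the exact threshold for Ornstein–Uhlenbeck behaviour. In (c), each cycle contains one frozen giant. It has about $(2R/t)\sqrt{n/\lambda_n}$ vertices, where the variables $R$ are i.i.d. with $P(R>r)=e^{-r^2}$.

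For the sizes of frozen components we use the following table, with $\gamma=\ell t^{2/3}$.

| regime | $\kappa_n$ | $c_t$ | density of $\Theta_t$ on $(0,\infty)$ |
|---|---|---|---|
| $\ell=\infty$ | $\lambda_n^{-2}$ | $t^{-2}$ | $(2\pi y)^{-1/2}e^{-y/2}$ |
| $0<\ell<\infty$ | $n^{2/3}$ | $t^{-2/3}$ | $\dfrac{\gamma^{3/2}\Psi(y^{3/2})}{\sqrt{\pi y(y+2\gamma)}}\,e^{-y^3/24-\gamma y^2/4-\gamma^2y/2}$ |
| $\ell=0$ | $\sqrt{n/\lambda_n}$ | $t^{-1}$ | $(2\sqrt\pi)^{-1}y^2e^{-y^2/4}$ |

**Corollary 3.** Assume (1) and $n^{1/3}\lambda_n\to\ell$. Let $1\le t_1<t_2<\infty$, and let $\phi$ be bounded and continuous on $(0,\infty)$. Summing over the sizes $k$ of the components frozen during $(t_1,t_2]$,
$$\Phi_n(\phi):=\frac1n\sum k\,\phi(k/\kappa_n)\longrightarrow\int_{t_1}^{t_2}E\phi(c_t\Theta_t)\,\frac{dt}{t^2}\quad\text{in probability.}$$

This proves the last assertion of [R09, Conjecture 1.1] for the empty initial graph and every $\alpha\in(0,1)$. That conjecture also concerns moments and other initial graphs, which we do not treat.

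In the multiplicative coalescent with linear deletion, $\mathrm{MCLD}(\gamma)$, blocks of masses $x,y$ merge at rate $xy$ and a block of mass $x$ is deleted at rate $\gamma x$. Let $\mathcal M(x)$ be Aldous's standard multiplicative coalescent at time $x$.

**Corollary 4.** Let $\xi\sim N(-\gamma,\frac1{2\gamma})$ be independent of $\mathcal M$. Then the law of $\mathcal M(\xi)$ is stationary for $\mathrm{MCLD}(\gamma)$.

Let $\lambda_n=\ell n^{-1/3}$, let $(t_n)$ be admissible with limit $t$, and put $\gamma=\ell t^{2/3}$. Multiply the ordered component sizes at time $t_n+t^{4/3}n^{-1/3}s$ by $(t/n)^{2/3}$. The finite-dimensional distributions of this $\ell^2$-valued process converge to those of the stationary process above.

The proofs rest on two exact identities. Counting isolated vertices gives a Lyapunov function that works below, inside and above the critical window (Section 3). A duality for the Curie–Weiss weights identifies the invariant law of $X^\gamma$ (Section 6).

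## 2. Preliminaries

We usually drop the index $n$, and we fix a large time horizon $T$. Except in the proof of Theorem 1, we assume $n^{1/3}\lambda\to\ell\in[0,\infty]$. All arguments also work along subsequences. Constants $c,C>0$ do not depend on $n$, and inequalities are asserted for large $n$.

Note that $\lambda\sigma^2=1/n$, so $\epsilon\ge n^{-1/3}$. If $\ell=\infty$, then $\sigma/\lambda\to0$. If $\ell<\infty$, then $\lambda\le C\sigma$ and $\epsilon\asymp\sigma$.

Let $P_{a,W}$ be the law of $G(a,1-e^{-W/a})$. Let $\mathcal C$ be the size of the component of vertex $1$, and put
$$\chi(a,W)=E_{a,W}\,\mathcal C,\qquad Y=W\mathcal C/a .$$
We use the following known facts.

**(P1)** [RSY, Lemma 2.6]. Given the history of the alive set, the graph at time $t$ has law $P_{A(t),W(t)}$. Hence $A$ is a time-inhomogeneous Markov chain with generator
$$\mathcal Lf(a,t)=\partial_tf(a,t)+\lambda a\,E_{a,ta/n}\big[f(a-\mathcal C,t)-f(a,t)\big].$$
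So $W$ grows at speed $W/t$ and jumps down by $Y$ at rate $\lambda a$. We may start this chain at any time from any $a\in\mathbb N$.

**(P2)** [R09, Theorem 1.2 and Claim 1]. We have $W(t)\to t\wedge1$ in probability. Since $A$ is monotone, the convergence is uniform on $[0,T]$.

**(P3)** [R18, Theorem 1.4 and Lemma 3.1]. If $b=1-W\ge a^{-1/3}$, then
$$\chi=b^{-1}+O(a^{-1}b^{-4}),\qquad E\,\mathcal C^2=b^{-3}+O(a^{-1}b^{-6}),\qquad E\,\mathcal C^3=O(b^{-5}).$$

**(P4)** Let $a\to\infty$ and $a^{1/3}(W-1)\to x$. The ordered component sizes, divided by $a^{2/3}$, converge in law in $\ell^2$ to $\mathcal M(x)$ [A, Proposition 4]. Also $a^{1/3}P(\mathcal C>ya^{2/3})\to\int_y^\infty\rho_x$ for every $y>0$ [JS, Proposition 1.4, Remark 1.5, Corollary 4.2].

**(P5)** [B, Ł]. If $W\to1$ and $a(W-1)^3\to\infty$, then the largest component satisfies $\mathcal C_{\max}/(2a(W-1))\to1$ in probability. Since $\chi\ge E\,\mathcal C_{\max}^2/a$, there is $\eta_0>0$ such that
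$$\chi(a,W)\ge a(W-1)^2\quad\text{if } W-1\le\eta_0\text{ and }a(W-1)^3\ge1/\eta_0. \tag{2}$$

**(P6)** The size $\mathcal C$ is stochastically dominated by the total progeny $\mathcal T$ of a Poisson$(W)$ branching process. Here $P(\mathcal T=k)=e^{-Wk}(Wk)^{k-1}/k!$ and $P(\mathcal T=\infty)\le2(W-1)_+$. By Stirling's formula, for $W\ge1/2$ and $k>0$,
$$P(\mathcal C>k)\le2(W-1)_++Ck^{-1/2}. \tag{3}$$

Write $d(t)=1-w(t)$ and $F(x)=x/t-\lambda x/(1-x)$, so that $\dot w=F(w)$.

**Lemma 5.** We have $d\ge\lambda/2$ on $[0,T]$. On $[0,t^c]$ we have $q\ge e^{-1/2}$ and $\dot w\ge1/4$. Also $t^c<2$ and $t^c\to1$. Finally,
$$|d(t)/\lambda-t|\le Ce^{-c(t-t^c)/\lambda}+C\lambda\qquad(t^c\le t\le T). \tag{4}$$

*Proof.* (Compare [RSY, Appendix A].) We have $\dot w=q-\lambda w/d$ and $q\le1$. So $\dot w<0$ when $d=\lambda/2$, which gives the first claim.

For $t\le t^c\wedge2$ we have $\dot q/q\ge-1/4$, so $w\ge te^{-t/4}$. As $2e^{-1/2}>1$, it follows that $t^c<2$. On $[0,t^c]$ we get $q\ge e^{-1/2}$ and $\dot w=q(1-\lambda t/d)\ge1/4$. Therefore
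$$-\ln q(t^c)=\int_0^{t^c}\frac\lambda{d(t)}\,dt\le4\lambda\ln(1/\lambda)\to0,$$
and $t^c=w(t^c)/q(t^c)\to1$.

The function $g=d/\lambda$ solves $\dot g=-\frac w{\lambda tg}(g-t)$. Hence $g\le4\vee T$ on $[t^c,T]$, and $w/(tg)\ge c$ there. Variation of constants for $g-t$ gives (4). ∎

Let $h(x)=xe^{-x}$. Then $h'(x)=(1-x)e^{-x}$, and $-2\le h''\le-1/10$ on $[0,3/2]$. Our first identity, the case $j=-1$ of [R18, Proposition 1.1], is
$$E_{a,W}\big[h(W-Y)-h(W)\big]=-h(W)/a. \tag{5}$$
To see it, count the isolated vertices other than vertex $1$. Their expected number is $(a-1)e^{-W(a-1)/a}$. Given the component of vertex $1$, it is $(a-\mathcal C)e^{-W(a-\mathcal C-1)/a}$. Taking expectations and equating gives (5).

## 3. Tightness

**Proposition 6.** For all $K\ge1$,
$$\limsup_n\sup_{t^c\le t\le T}P(|Z_n(t)|>K)\le C/K .$$

We first control the arrival near criticality.

**Lemma 7.** Fix $M\ge1$. Put $d_0=4\lambda$ if $\ell=\infty$, and $d_0=4M\epsilon$ otherwise. Let $t_0\le t^c$ be the first time at which $d=d_0$. Then $\limsup_nP(|Z_n(t_0)|>M)\le C/M^2$, with $C$ independent of $M$.

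*Proof.* Put $Q=A/n$, $D=Q-q$ and $\tau=\inf\{t:|D|\ge M\sigma/2\}$. Before $\tau\wedge t_0$ we have $A\ge n/2$, $|W-w|\le M\sigma\le d/2$ and $d\ge4n^{-1/3}$. So (P3) applies. Since $\frac Q{1-W}-\frac q{d}=\frac D{(1-W)d}$,
$$\mathcal LD^2=-2\lambda D\Big(Q\chi-\frac qd\Big)+\frac{\lambda Q}nE\,\mathcal C^2\le-\frac{\lambda D^2}{d^2}+\frac{C\lambda|D|}{nd^4}+\frac{C\lambda}{nd^3}\le\frac{C\lambda}{nd^3}.$$
In the last step we maximized over $D$ and used $nd^3\ge1$.

Since $\dot w\ge1/4$, integration gives $E\,D(\tau\wedge t_0)^2\le C\lambda/(nd_0^2)\le C\sigma^2$. Chebyshev's inequality gives $P(\tau\le t_0)\le C/M^2$. ∎

Next we define the Lyapunov function. If $\ell=\infty$, put $u=w$ and $t_*=t^c$. If $\ell<\infty$, put $u\equiv1-\sigma$ and $t_*=1/2$. Let
$$\Delta=W-u,\qquad B=h(u)+h'(u)\Delta-h(W).$$
For $W\le3/2$ we have $\Delta^2/20\le B\le\Delta^2$, and $h'(u)-h'(W)=\theta\Delta$ with $\theta\in[\frac1{10},2]$. By (5), exactly,
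$$\mathcal LB=h''(u)\dot u\,\Delta+\theta\Delta\frac Wt+\lambda h(W)-\lambda h'(u)W\chi. \tag{6}$$
Since $h'(u)>0$, an upper bound on (6) needs only a lower bound on $\chi$.

**Lemma 8.** There is $\eta\in(0,1/2]$ such that, for $t_*\le t\le T$ and $|W-1|\le\eta$,
$$\mathcal LB\le\frac\sigma\epsilon\,\big(C\sigma-c|\Delta|\big).$$

*Proof.* Take $\eta\le\eta_0$. In the stated region $a\asymp n$.

*The case $\ell<\infty$.* Here $\dot u=0$ and $h'(u)\ge\sigma/e$. If $\Delta\le0$, then (6) gives $\mathcal LB\le\lambda-c|\Delta|$. If $\Delta>0$, it gives
$$\mathcal LB\le\lambda+C\Delta-c\lambda\sigma\chi.$$
Suppose $\Delta\ge K\sigma$ for a large constant $K$. Then $W-1\ge\Delta/2$ and (2) applies, so $\lambda\sigma\chi\ge c\Delta^2/\sigma\ge cK\Delta$. For $K$ large enough this gives $\mathcal LB\le\lambda-\Delta$. For $0<\Delta<K\sigma$ we have $\mathcal LB\le C\sigma$. The claim follows because $\lambda\le C\sigma$ and $\epsilon\asymp\sigma$.

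*The case $\ell=\infty$.* Here $\lambda/2\le d\le C\lambda$ and $|\dot w|\le C$. Let $K\ge4$ be a constant, chosen below.

First let $W>1-\lambda/K$. Then $\Delta\ge\lambda/4$, and (6) gives $\mathcal LB\le C\Delta-c\lambda^2\chi$, with constants independent of $K$.

- If $W\le1+\lambda$, then $\Delta\le C\lambda$. Monotonicity of $\chi$ in $W$ and (P3) give $\chi\ge K/(2\lambda)$. So $\lambda^2\chi\ge cK\Delta$.
- If $W>1+\lambda$, then $\Delta\le C(W-1)$. By (2), $\lambda^2\chi\ge cn\lambda^3\Delta$, and $n\lambda^3\to\infty$.

We can therefore fix $K$ so that $\mathcal LB\le-\Delta$ whenever $W>1-\lambda/K$.

Now let $W\le1-\lambda/K$. Insert $\chi=(1-W)^{-1}+O(n^{-1}\lambda^{-4})$ into (6). Use $h(W)=h'(W)W/(1-W)$ and $h''(w)\Delta=-\theta\Delta+O(\Delta^2)$. This gives
$$\mathcal LB=\theta\Delta\,\big(F(W)-F(w)\big)+O(\Delta^2)+O(\sigma^2/\lambda),$$
where
$$F(W)-F(w)=\Delta\Big(\frac1t-\frac\lambda{d(1-W)}\Big). \tag{7}$$
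Since $1-W\le\eta$, the negative term absorbs the $O(\Delta^2)$ terms once $\eta$ is small. Also $1-W\le C(\lambda+|\Delta|)$. Hence
$$\mathcal LB\le\frac{C\sigma^2}\lambda-\frac{c\Delta^2}{\lambda+|\Delta|}.$$
Finally, $\frac{\Delta^2}{\lambda+|\Delta|}\ge\frac\sigma{2\lambda}(|\Delta|-\sigma)$, because $\sigma\le\lambda$. ∎

The next lemma turns this drift bound into a bound at each fixed time. The concave transformation in its proof is standard in the theory of subgeometric ergodicity, cf. [DFG].

**Lemma 9.** Let $V\ge0$ be a bounded adapted càdlàg process of finite variation. Suppose that $V_s-\int_0^s(c_1-c_2\sqrt{V_r})\,dr$ is a supermartingale, where $c_1,c_2>0$. Then, with $C=C(c_1,c_2)$, for all $K>0$,
$$P(V_s>K^2)\le\frac CK+\frac{C\,EV_0}{(K+s)^2}.$$

*Proof.* Put $R=(2c_1/c_2)^2$ and $\kappa=c_2/4$. We may assume $K^2\ge R$. While $V\ge R$, its drift is at most $-2\kappa\sqrt V$.

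Fix $r\le s$, and let $\varphi(v,x)=(\sqrt x+\kappa(v-r))^2$ for $v\ge r$. This function is increasing and concave in $x$, and $\partial_v\varphi=2\kappa\sqrt x\,\partial_x\varphi$. Up to and including the first entrance of $V$ into $[0,R)$ after time $r$, concavity gives
$$d\varphi(v,V_v)\le\partial_x\varphi(v,V_{v-})\,\big(dV_v+2\kappa\sqrt{V_v}\,dv\big).$$
So the stopped process $\varphi(v,V_v)$ is a supermartingale. Therefore
$$P\big(V\ge R\text{ on }[r,s],\ V_s>K^2\mid\mathcal F_r\big)\le\frac{V_r}{(K+\kappa(s-r))^2}.$$

For integers $0\le k\le s$, let $E_k$ be the event that $V<R$ somewhere in $[(s-k-1)_+,s-k]$. Optional stopping at the first such time gives $E[V_{s-k};E_k]\le R+c_1$.

Suppose $V_s>K^2$. Either $V\ge R$ on all of $[0,s]$, or there is a least $k$ for which $E_k$ occurs. In the second case $V\ge R$ on $[s-k,s]$. Thus
$$P(V_s>K^2)\le\frac{EV_0}{(K+\kappa s)^2}+\sum_{k\ge0}\frac{R+c_1}{(K+\kappa k)^2}.\qquad∎$$

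Start the chain at a time $t_0\ge t_*$ from a state with $|W-1|<\eta$. Let $\zeta$ be the first later time with $|W-1|\ge\eta$. Put $V_s=\sigma^{-2}B(t_0+\epsilon s)$ before $\zeta$, and $V_s=0$ from $\zeta$ on.

Since $W$ has no upward jumps, $B(\zeta)\ge0$, so this killing only decreases $V$. By Lemma 8, $V$ satisfies the hypothesis of Lemma 9. For $t_0\le t\le T$ we obtain
$$P\big(|\Delta(t)|>K\sigma,\ \zeta>t\big)\le\frac CK+\frac{C\,\Delta(t_0)^2/\sigma^2}{(K+(t-t_0)/\epsilon)^2}. \tag{8}$$

*Proof of Proposition 6.* Take $M=\sqrt K$ and $t_0$ as in Lemma 7. Then $t_0\to1$, so $P(\zeta\le T)\to0$ by (P2). Outside an event of probability $C/K+o(1)$, we have $|\Delta(t_0)|\le CM\sigma$. Apply (8), and use that $|u-w|\le C\sigma$ on $[t^c,T]$. ∎

## 4. The jump processes

**Lemma 10.** Let $a\to\infty$, $\delta\to0$ and $(W-1)/\delta\to x\in\mathbb R$. Put $H_a(y)=\delta^{-1}P_{a,W}(Y>\delta y)$. The following limits hold in $L^1(0,\infty)$.

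1. If $a\delta^3\to1$, then $H_a(y)\to\int_y^\infty\rho_x$.
2. If $a\delta^3\to\infty$, then $H_a(y)\to2x_+\mathbf 1\{y<2x\}$.
3. If $b=1-W\to0$ and $ab^3\to\infty$, then
$$b^{-1}P_{a,W}(b^2\mathcal C>y)\to\int_y^\infty(2\pi)^{-1/2}v^{-3/2}e^{-v/2}dv.$$

*Proof.* In case 1, pointwise convergence follows from (P4).

In case 2, (3) gives $\limsup H_a(y)\le2x_+$ for every $y>0$. If $x>0$ and $0<y'<2x<y''$, then (P5) gives $\liminf(H_a(y')-H_a(y''))\ge2x$. Together these give convergence for every $y\ne2x$.

For cases 1 and 2 it remains to find a dominating function. By (3), $H_a(y)\le C(1+y^{-1/2})$. Put $m_j=\delta^{-1}E(Y/\delta)^j$, so that $H_a(y)\le m_2/y^2$. Taylor's formula in (5) gives
$$E\,Y^2\le20\big(1/a+|W-1|\,EY\big),\qquad\text{so}\qquad m_2\le C(1+m_1).$$
For $R\ge1$ we also have $m_1=\int H_a\le CR+m_2/R$. Taking $R$ large shows that $m_2\le C$. Hence $H_a(y)\le C\min(y^{-1/2},y^{-2})$, and dominated convergence applies.

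In case 3, first replace $\mathcal C$ by $\mathcal T$. Stirling's formula and $We^{1-W}=e^{-b^2(1+o(1))/2}$ give pointwise convergence. Both sides have integral $1$, so Scheffé's lemma gives $L^1$ convergence. By stochastic domination and (P3), the $L^1$ error of the replacement is $b(E\mathcal T-E\mathcal C)=O(1/(ab^3))$. ∎

For each of the three kernels in Section 1.3, put
$$H(x,y)=\nu_x(y,\infty),\qquad\Lambda(x)=\int_0^\infty H(x,y)\,dy.$$
Then $H$ is nondecreasing in $x$, and $\Lambda$ is finite and locally Lipschitz. This is clear for $X^{\rm sub}$ and $X^{\rm flip}$. For $X^\gamma$, monotonicity and finiteness follow from Lemma 10. The Lipschitz property follows from the bound $|\partial_x\rho_x(y)|\le C_K\,\rho_{K+1}(y)$ for $|x|\le K$, which is read off from the formula for $\rho$. Hence
$$\|H(x,\cdot)-H(x',\cdot)\|_1=|\Lambda(x)-\Lambda(x')|\le C_K|x-x'|\qquad(|x|,|x'|\le K). \tag{9}$$

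Let $G(x,v)=\mathrm{Leb}\{y>0:H(x,y)>v\}$. By Fubini's theorem, passing from nonincreasing functions to such inverses preserves $L^1$ distances. Let $\Pi$ be a unit-rate Poisson process on $(0,\infty)^2$. We define the process by
$$X_s=X_0+s-\int_{(0,s]\times(0,\infty)}G(X_{r-},v)\,\Pi(dr,dv). \tag{10}$$

Truncate the first argument of $G$ to $[-K,K]$. By (9), Picard iteration in the norm $E\sup_{r\le s}|\cdot|$ gives a pathwise unique solution. This is the standard $L^1$ method, cf. [G]. Up to the exit from $[-K,K]$, for $s\le S$,
$$X_0-\int_{(0,S]\times(0,\infty)}G(X_0+S,v)\,\Pi(dr,dv)\le X_s\le X_0+S. \tag{11}$$
The integral has finite conditional mean $S\Lambda(X_0+S)$. So there is no explosion, and (10) defines a strong Markov process.

**Lemma 11.** Let $X^n_s$ be a function of time and of a finite-state Markov chain. Write $X^n_s=X^n_0+I^n_s-J^n_s$, where $J^n_s$ is the sum of the downward jumps. Let $H^n_s(y)$ be the current rate of downward jumps larger than $y$. Let $\tau^n_K$ be the exit time from $[-K,K]$. Suppose that $X^n_0\Rightarrow X_0$ and that, for all $K$ and $S$:

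- $\|H^n_s-H(X^n_s,\cdot)\|_1\to0$ uniformly over $s\le S$ and over states with $|X^n_s|\le K$;
- $E\sup_{s\le S\wedge\tau^n_K}|I^n_s-s|\to0$.

Then the processes can be coupled so that $\sup_{s\le S}|X^n_s-X_s|\to0$ in probability for every $S$.

*Proof.* Arrange that $X^n_0\to X_0$ almost surely, independently of $\Pi$. Generate the downward jumps of $X^n$ from the same $\Pi$ as in (10), using the inverse of $H^n_{s-}$. Let $\tau$ be the first time either process leaves $[-K,K]$, and put
$$e(s)=E\Big[\sup_{r\le s\wedge\tau}|X^n_r-X_r|;\ |X^n_0|\vee|X_0|\le K\Big].$$
The compensation formula and (9) give
$$e(s)\le o(1)+E\int_0^{s\wedge\tau}\|H^n_r-H(X_r,\cdot)\|_1\,dr\le o(1)+C_K\int_0^se(r)\,dr.$$
By Grönwall's inequality, $e(S)\to0$.

If $|X|\le K-1$ on $[0,S]$ and the two paths differ by less than $1$ on $[0,S\wedge\tau]$, then $\tau>S$. Letting $K\to\infty$ finishes the proof. ∎

## 5. Local limits from a given initial law

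Let $(t_n)$ be admissible with limit $t$. Define the *local process* $X^n$ and its proposed limit $X$ as follows.

- If $\ell=\infty$, then $X^n_s=Z_n(t_n+\lambda s)$, and $X$ solves the equation in Theorem 2(a).
- If $0<\ell<\infty$, then $X^n_s=(W(t_n+t\delta s)-1)/\delta$ with $\delta=(t/n)^{1/3}$, and $X=X^\gamma$ with $\gamma=\ell t^{2/3}$.
- If $\ell=0$, then $X^n$ is given by the same formula with $\delta=\sigma$, and $X=X^{\rm flip}$.

**Proposition 12.** Start the chain at time $t_n$ from laws such that $X^n_0\Rightarrow\mu$. Then $X^n\Rightarrow X$ on every interval $[0,S]$, where $X_0\sim\mu$.

*Proof.* Let $t'$ be the real time corresponding to $s$. All estimates below are uniform over $s\le S$ and $|X^n_s|\le K$.

Suppose $\ell<\infty$. Between jumps, $X^n$ has speed $tW/t'\to1$. Its rate of jumps larger than $y$ is
$$t\delta\lambda a\,P(Y>\delta y)=\frac{tW}{t'}\,(n\lambda\delta^2)\,H_a(y).$$
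If $\ell>0$, then $n\lambda\delta^2\to\gamma$ and $a\delta^3\to1$. If $\ell=0$, then $n\lambda\delta^2=1$ and $a\delta^3\to\infty$. Lemma 10 gives convergence along every convergent sequence of states. By (9) and compactness, this convergence is uniform. Lemma 11 now applies.

Suppose $\ell=\infty$. By (4), both $d$ and $1-W$ equal $(t+o(1))\lambda$. By (P3) and (7), the drift of $X^n$ is
$$X^n_s\Big(\frac\lambda{t'}-\frac{\lambda^2}{d(1-W)}\Big)+O(\sigma/\lambda)=-t^{-2}X^n_s+o(1).$$
Its infinitesimal second and third jump moments are
$$\lambda^2a\,E(Y/\sigma)^2=Wt'\lambda^3E\,\mathcal C^2\to t^{-2},\qquad\lambda^2a\,E(Y/\sigma)^3=O(\sigma/\lambda)\to0.$$
The last bound shows that the largest jump, up to and including the exit from $[-K,K]$, tends to $0$ in $L^2$. Together with the convergence of drift and variance, this verifies the hypotheses of the diffusion approximation theorem [EK, Theorem 7.4.1]. ∎

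## 6. The invariant laws

Let $(P_s)$ be the semigroup of $X$. Put $\mu_*=N(-\gamma,\frac1{2\gamma})$ for $X^\gamma$, and $\mu_*=N(0,\frac12)$ in the other two cases.

**Proposition 13.** The law $\mu_*$ is invariant for $X$.

*Proof.* For the Ornstein–Uhlenbeck process this is classical.

Started at $0$, the process $X^{\rm flip}$ climbs to a height $R$ with $P(R>r)=e^{-r^2}$. It then jumps to $-R$ and climbs back to $0$. The expected occupation density of one cycle at $z$ is $P(R>|z|)=e^{-z^2}$. The cycle formula for regenerative processes gives the claim.

For $X^\gamma$ we construct approximating chains with an exactly known stationary law. For a large integer $m$, put
$$\delta=m^{-1/3},\qquad M=\lfloor m(1-\gamma\delta)\rfloor,\qquad N=2M.$$
Consider the Curie–Weiss weights
$$\mu(a)=\binom Na e^{-a(N-a)/m},\qquad0\le a\le N.$$

*Step 1: a duality.* Let $p_k$ be the probability that $G(k,1-e^{-1/m})$ is connected. Put
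$$r(a,k)=a\,P_{a,a/m}(\mathcal C=k)=k\binom akp_k\,e^{-k(a-k)/m},$$
so that $\sum_kr(a,k)=a$. Then
$$\mu(a+k)\,r(a+k,k)=\mu(a)\,r(N-a,k). \tag{12}$$
Indeed, with $b=N-a-k$, both sides equal
$$\frac{N!}{a!\,k!\,b!}\,k\,p_k\,e^{-(ab+ak+bk)/m}.$$
This symmetry is related to the random-cluster representation of the Curie–Weiss model, cf. [BGJ].

*Step 2: a stationary chain.* Consider the chain on $\{0,\dots,N\}$ that jumps from $a$ to $a-k$ at rate $\gamma\delta^2r(a,k)$, and from $a$ to $a+1$ at rate
$$\beta(a)=\frac{\gamma\delta^2}{\mu(a)}\sum_{j\le a}(N-2j)\mu(j).$$
The symmetry of $\mu$ gives $\beta\ge0$ and $\beta(N)=0$.

By (12), the net flow into $a$ caused by downward jumps is
$$\gamma\delta^2\mu(a)\big((N-a)-a\big)=\beta(a)\mu(a)-\beta(a-1)\mu(a-1).$$
The right side is the net flow out of $a$ caused by upward jumps. So $\mu$, once normalized, is stationary.

*Step 3: the limit.* Let $1\le j\le M$, and put $v_i=(2i-1)/(2M+1)$. Then
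$$\frac{\mu(M\pm j)}{\mu(M)}=e^{j^2/m}\prod_{i=1}^j\frac{1-v_i}{1+v_i}\le\exp\Big(-j^2\Big(\frac1{M+1/2}-\frac1m\Big)\Big).$$
For $j\le M/2$, the two sides differ by a factor $e^{O(j^4/m^3)}$.

Put $z_a=(a-M)/(m\delta)$. These points form a grid of mesh $\delta^2$. The last display shows that $\mu(a)/\mu(M)\le e^{-\gamma z_a^2/2}$ for all $a$ when $m$ is large. It also shows that $\mu(a)/\mu(M)=(1+o(1))e^{-\gamma z_a^2}$ uniformly for bounded $z_a$. In stationarity, therefore,
$$X^m:=\frac{a/m-1}\delta=z_a-\gamma+o(1)\Rightarrow\mu_* .$$

Upward jumps of $X^m$ have size $1/(m\delta)\to0$. By dominated convergence of Riemann sums, their drift is, uniformly for bounded $z_a$,
$$\frac{\beta(a)}{m\delta}=\gamma\delta^2\sum_{j\le a}(-2z_j)\frac{\mu(j)}{\mu(a)}=\gamma e^{\gamma z_a^2}\int_{-\infty}^{z_a}(-2v)e^{-\gamma v^2}dv+o(1)=1+o(1).$$
Their compensated sum, stopped at $S\wedge\tau^m_K$, has variance $O(1/(m\delta))$. Doob's inequality gives the second condition of Lemma 11.

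With $W=a/m$, downward jumps larger than $y$ occur at rate $\gamma WH_a(y)$. Lemma 10 gives the first condition of Lemma 11.

So the stationary processes $X^m$ converge to $X^\gamma$ started from $\mu_*$. Hence $\mu_*P_s=\mu_*$ for all $s$. ∎

**Proposition 14.** Let $(\mu_k)_{k\ge0}$ be a tight sequence of laws with $\mu_{k+1}P_1=\mu_k$. Then $\mu_k=\mu_*$ for all $k$. In particular, $\mu_*$ is the only $P_1$-invariant law, and the stationary process is ergodic.

*Proof.* For the Ornstein–Uhlenbeck process this follows from the explicit Gaussian transition kernel. For $X^\gamma$ and $X^{\rm flip}$ we use a Doeblin-type argument.

*Return to compact sets.* Start the frozen percolation chain with $X^n_0\to x$. By Proposition 12, $P(\zeta\le t_n+t\delta s)\to0$. Since $\delta\asymp\sigma\asymp\epsilon$, passing to the limit in (8) gives
$$P_x(|X_s|>K)\le\frac CK+\frac{C(1+x^2)}{(K+s)^2}. \tag{13}$$
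Fix an integer $K$ with $C/K\le1/8$.

*Minorization.* We claim that there are an integer $S$, a constant $c_0>0$ and a law $\omega$ with
$$P_S(x,\cdot)\ge c_0\,\omega\qquad(|x|\le K). \tag{14}$$

For $X^\gamma$ take $S=1$. By (11) there is $K'$ such that, from every $|x|\le K$, the process stays in $[-K',K']$ until time $1$ with probability at least $1/2$. From $[-K',K']$, jumps into $I=[-K'-2,-K'-1]$ have rate density at least some $c>0$. The compensation formula and the strong Markov property at the exit time give
$$P_1(x,\cdot)\ge\frac c2\int_0^1\!\!\int_IP_{1-s}(z,\cdot)\,dz\,ds.$$

For $X^{\rm flip}$ take $S=4K+2$. The height $y$ from which the first jump occurs has density at least some $c>0$ on $[K+1,3K+2]$. Such a jump happens at time $y-x\le S$. With conditional probability at least $e^{-S^2}$ there is no further jump by time $S$, and then $X_S=S+x-2y$. These values cover $[-1,0]$. So (14) holds with $\omega$ uniform on $[-1,0]$.

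*Contraction.* The total variation distances $e_k=\|\mu_k-\mu_*\|$ are nondecreasing in $k$. Suppose their limit $e_\infty$ is positive. For large $k$ write $\mu_k-\mu_*=e_k(\alpha_k-\beta_k)$, with probability measures $\alpha_k\le\mu_k/e_k$ and $\beta_k\le\mu_*/e_k$. These measures form a tight family.

By (13) there is an integer $r$ such that $\alpha_kP_r$ and $\beta_kP_r$ both give mass at least $1/2$ to $[-K,K]$, for all large $k$. By (14), $e_{k-r-S}\le(1-c_0/2)e_k$. Letting $k\to\infty$ contradicts $e_\infty>0$. ∎

## 7. Proofs of the main results

*Proof of Theorem 2.* Every $\gamma>0$ arises from some $\ell$ and $t$. So Propositions 13 and 14 give the statement about invariant laws.

By admissibility, each fixed local time $-k$ corresponds to a real time in $[t^c,T]$ for large $n$. Proposition 6 and (4) give
$$\limsup_nP(|X^n_{-k}|>K)\le C/K,$$
with $C$ independent of $k$. So every subsequence has a further subsequence along which $X^n_{-k}\Rightarrow\mu_k$ for all $k\in\mathbb N_0$, and $(\mu_k)$ is tight.

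A fixed shift of local time preserves admissibility. Hence the Markov property and Proposition 12 give $\mu_{k+1}P_1=\mu_k$. By Proposition 14, $\mu_k=\mu_*$. Applying Proposition 12 from time $-k$ shows that $X^n$ converges to the stationary version of $X$ on every compact interval.

This proves the first claim of (a). For $\ell<\infty$ we have
$$Z_n=\frac\delta\sigma X^n+\frac d\sigma.$$
If $\ell>0$, then $\delta/\sigma\to\sqrt\gamma$, and $d/\sigma\to t\ell^{3/2}=\gamma^{3/2}$ by (4). If $\ell=0$, then $\delta=\sigma$ and $d/\sigma\to0$. This proves (b) and (c).

It remains to treat $U_n$ when $\ell=\infty$. By Proposition 6 we may condition on the state at time $t_n$ and assume that $Z_n(t_n)$ is bounded. While $U_n$ is bounded,
$$b:=1-W=d(t_n)+O(\sigma)+O\big(1/(n\lambda^2)\big)=(t+o(1))\lambda.$$
So $tU_n$ has speed $ta/n\to1$. It jumps down by $(1+o(1))b^2\mathcal C$ at rate $a/(n\lambda)=(1+o(1))/b$. Case 3 of Lemma 10 and Lemma 11 give $tU_n\Rightarrow X^{\rm sub}$. ∎

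*Proof of Theorem 1.* Every subsequence has a further subsequence along which $n^{1/3}\lambda_n$ converges in $[0,\infty]$. In each of the three cases, Theorem 2 gives $Z_n(t_n)\Rightarrow N(0,\frac12)$.

For independence, fix $1<t'<t$. Condition on events that are determined by time $t'$ and have probabilities bounded away from zero. This preserves the Markov property after $t'$, and it preserves Proposition 6 up to a constant. So the proof of Theorem 2 applies unchanged, and $Z_n(t)\Rightarrow N(0,\frac12)$ under the conditional laws. Induction on the number of times finishes the proof. ∎

*Proof of Corollary 3.* Fix $t>1$ and take $t_n=t$. Use the process $tU_n$ if $\ell=\infty$, and $X^n$ otherwise. Its time unit $\vartheta$ is $1/(n\lambda^2)$ or $t\delta$ respectively, which is a constant multiple of $\kappa_n/n$. Freezing $k$ vertices produces a jump $y$ with
$$k=(1+o(1))\,n\vartheta y/t^2=(1+o(1))\,\kappa_nc_ty.$$

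Let $\Theta_t$ have law $y\int\mu_*(dx)\,\nu_x(dy)$, where $\nu$ is the kernel of the limiting jump process. This is a probability law. For $X^{\rm sub}$ that is a direct calculation. For the two stationary processes it follows from $E(X_1-X_0)=0$.

Evaluating this law gives the table. For the middle row, write
$$\frac{y^3}6-\frac{xy^2}2+\frac{x^2y}2=\frac{y^3}{24}+\frac y2\Big(x-\frac y2\Big)^2$$
and use the Gaussian integral
$$\int e^{-\frac y2(x-y/2)^2}\mu_*(dx)=\sqrt{\frac{2\gamma}{2\gamma+y}}\;e^{-\gamma y^2/4-\gamma^2y/2}.$$

First let $\phi\ge0$ be continuous with compact support in $(0,\infty)$. Put $g(t)=t^{-2}E\phi(c_t\Theta_t)$ and
$$R_n^L(t)=\frac1{L\kappa_n}\sum k\,\phi(k/\kappa_n),$$
where the sum runs over the components frozen during $(t,t+L\kappa_n/n]$.

Only jumps bounded away from zero contribute. So by Theorem 2, $R^L_n(t)$ converges in law to the corresponding time average over the jumps of the limit process. As $L\to\infty$, this average tends to $g(t)$. This is the law of large numbers for $X^{\rm sub}$, and the ergodic theorem in the other cases. Thus
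$$\lim_{L\to\infty}\lim_{n\to\infty}E\big(g(t)-R^L_n(t)\big)_+=0.$$
By Fubini's theorem, $\Phi_n(\phi)\ge\int_{t_1}^{t_2-L\kappa_n/n}R^L_n(t)\,dt$. Bounded convergence therefore gives
$$E\Big(\int_{t_1}^{t_2}g(t)\,dt-\Phi_n(\phi)\Big)_+\to0.$$

By approximation from below, this lower bound extends to every continuous $\phi$ with values in $[0,1]$. Apply it to both $\phi$ and $1-\phi$. By (P2), $\Phi_n(1)\to1/t_1-1/t_2=\int_{t_1}^{t_2}t^{-2}dt$, which gives the matching upper bound. The general case follows by linearity. ∎

*Proof of Corollary 4.* With the stated scaling, blocks of masses $x,y$ merge at rate exactly $xy$, and a block of mass $x$ is deleted at rate exactly $\gamma x$. So the rescaled process is an $\mathrm{MCLD}(\gamma)$ for each $n$.

At each fixed $s$, the proof of Theorem 2 gives $tA/n\to1$ in probability and $A^{1/3}(W-1)\Rightarrow\xi$. By (P1) and (P4), the state at time $s$ converges in law to $\mathcal M(\xi)$.

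The semigroup of $\mathrm{MCLD}(\gamma)$ maps bounded $\ell^2$-continuous functions to bounded $\ell^2$-continuous functions [R19, Theorem 1.2]. Hence the finite-dimensional distributions converge to those of $\mathrm{MCLD}(\gamma)$ started from $\mathcal M(\xi)$. All one-time marginals of the limit agree, so this law is stationary. ∎
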